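\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{hyperref}
\newtheorem{result}{Result}

\begin{document}
\baselineskip=0.6 cm
\title{Critical dimension and critical wavelength of holographic heat engines\\ with momentum relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\baselineskip=0.6 cm
We determine when momentum relaxation improves the holographic heat engine of Einstein-Maxwell-Axions theory. For linear axions we work exactly, at any temperature and in every dimension $D\geq4$. With temperatures and volumes specified, momentum relaxation always lowers the efficiency. With temperatures and pressures specified, it raises the efficiency of every cycle at every charge if and only if $D\leq7$. For the neutral black hole we find the sharp condition for the ratio to the Carnot efficiency to grow, which corrects a previously reported difference between four and five dimensions. We then break translations with a periodic axion source on the neutral black hole. At leading order in its amplitude, we show analytically that short wavelengths reverse both trends in every dimension. With temperatures and pressures specified, each cycle has exactly one critical wavelength, for which we give explicit bounds.
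\end{abstract}
\maketitle

\section{Introduction}

In extended black hole thermodynamics, the cosmological constant supplies a pressure and the mass is an enthalpy \cite{Kastor,Dolan}; see \cite{Review} for a review. Johnson observed that an anti de Sitter (AdS) black hole can then serve as the working substance of a heat engine \cite{Johnson1}. He also introduced two schemes for comparing engines as a coupling is varied \cite{Johnson2}. Exact efficiency formulas are now available for rectangular \cite{Johnson3}, elliptical \cite{Chakraborty,Hennigar} and general cycles \cite{Rosso} when the volume depends only on the entropy. Engines defined directly in the boundary theory have also been developed \cite{Lilani}.

Momentum relaxation was brought into this subject through massive gravity \cite{Mo,Hendi} and, by Fang and Kuang \cite{FK}, through the linear axion black hole of \cite{Bardoux,Andrade}. Fang and Kuang used a large temperature expansion and one cycle per scheme, in $D=4$ and $D=5$. They found that the axion slope $\beta$ raises the efficiency $\eta$ in the first scheme and lowers it in the second. They also reported that, in the first scheme, the ratio to the Carnot efficiency $\eta/\eta_C$ grows in $D=4$ but falls in $D=5$. Hu and Kuang added a $k$-essence term in $D=4$ and checked the expansion against the exact formula for sample parameters \cite{HK}.

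These works leave open whether the trends hold for all cycles, charges and dimensions. They also use homogeneous geometries, in which translation breaking has no wavelength. Periodic sources are the more realistic way to relax momentum \cite{HH,HST,BTV}. The backreaction of weak periodic and random sources has been studied \cite{CLS,HRS}, but to our knowledge their effect on a holographic heat engine has not.

We address both questions. For linear axions, we show that the trend in the second scheme always holds, while the trend in the first scheme holds for all cycles and charges precisely when $D\leq7$. We also find the exact threshold governing $\eta/\eta_C$ at zero charge. For a weak periodic source, we show that both trends are long wavelength effects, and that both are reversed when the period is short compared with the thermal length. All results are derived analytically.

Section \ref{sec:review} collects the thermodynamics we need. Section \ref{sec:linear} treats linear axions and section \ref{sec:lattice} treats periodic sources. We conclude in section \ref{sec:conclusion}. Three inequalities are proved in the appendices.

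\section{The Einstein-Maxwell-Axions black hole and its extended thermodynamics}\label{sec:review}

We write $n=D-2\geq2$ and $d=D-1$. The action is
\begin{equation}\label{action}
I=\frac1{16\pi}\int d^Dx\sqrt{-g}\Big(R-2\Lambda-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12\sum_{I=1}^{n}(\partial\psi_I)^2\Big),
\qquad P=-\frac{\Lambda}{8\pi}=\frac{nd}{16\pi L^2}.
\end{equation}
For $\psi_I=\beta x^I$ it has the planar solution \cite{Bardoux,Andrade}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2dx^Idx^I,\qquad
f=\frac{r^2}{L^2}-\frac{\beta^2}{2(n-1)}-\frac{m}{r^{n-1}}+\frac{q^2}{r^{2n-2}},
\end{equation}
where $q$ is proportional to the electric charge. Let $\mathcal V$ be the coordinate volume of the $x^I$. Until section \ref{sec:lattice}, $r$ denotes the horizon radius. The entropy, thermodynamic volume and temperature are
\begin{equation}\label{thermo}
S=\frac{\mathcal V r^n}{4},\qquad V=\frac{\mathcal V r^{n+1}}{n+1},\qquad T=r\,[a-h(r)],\qquad h(r)=\frac b{r^2}+\frac c{r^{2n}},
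\end{equation}
where
\begin{equation}
a=\frac{4P}{n},\qquad b=\frac{\beta^2}{8\pi},\qquad c=\frac{(n-1)q^2}{4\pi}.
\end{equation}
At fixed $q$ and $\beta$, the mass obeys $dM=TdS+VdP$. Since
\begin{equation}
T'\equiv\Big(\frac{\partial T}{\partial r}\Big)_P=a+\frac b{r^2}+\frac{(2n-1)c}{r^{2n}}>0,
\end{equation}
there is one black hole for each $(T,P)$.

\section{Holographic heat engine with linear axions}\label{sec:linear}

\subsection{The exact engine efficiency}

The cycle consists of an isobar $1\to2$ at $P_1$, an adiabat $2\to3$, an isobar $3\to4$ at $P_4<P_1$, and an adiabat $4\to1$. By \eqref{thermo} the adiabats are isochores, so this is the rectangle of \cite{Johnson1,FK}, with $r_4=r_1<r_2=r_3$. We consider all cycles with $T_4>0$, that is, $a_1>a_4>h_1$, where $h_i=h(r_i)$. The extreme temperatures are $T_2$ and $T_4$, so $\eta_C=1-T_4/T_2$.

Define the average
\begin{equation}\label{avg}
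\langle X\rangle=\frac1N\int_{r_1}^{r_2}X\,r^n\,dr,\qquad N=\int_{r_1}^{r_2}r^n\,dr .
\end{equation}
Because $T\,dS=\frac n4(a-h)\,dV$, the efficiency is
\begin{equation}\label{eta}
\eta=1-\frac{\mathcal Q_C}{\mathcal Q_H}=\frac{a_1-a_4}{a_1-H},\qquad H=\langle h\rangle .
\end{equation}
This is the exact formula of \cite{Johnson3,Rosso} for our black hole. Following \cite{Johnson2,FK}, we vary $\beta$ at fixed $q$ in two ways. The \emph{first scheme} specifies $(T_1,T_2,P_1,P_4)$. The \emph{second scheme} specifies $(T_2,T_4,V_2,V_4)$, or equivalently $(T_2,T_4,S_2,S_4)$.

The second scheme is immediate. Substituting $a_1=T_2/r_2+h_2$ and $a_4=T_4/r_1+h_1$ gives
\begin{equation}
1-\eta=\frac{T_4/r_1+(h_1-H)}{T_2/r_2-(H-h_2)} .
\end{equation}
The numerator and denominator are positive. Since $r_2^{-2}<\langle r^{-2}\rangle<r_1^{-2}$, the numerator grows with $b$ and the denominator falls, while $\eta_C$ is fixed. Hence:

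\begin{result}
In the second scheme, $\eta$ and $\eta/\eta_C$ strictly decrease with $\beta\geq0$, for every cycle, every charge and every $D\geq4$.
\end{result}

\subsection{The first scheme and the critical dimension}

Now the radii move, with $\partial_b r=1/(rT')$ at fixed $T$ and $P$. By \eqref{eta}, $\partial_b\eta$ has the sign of
\begin{equation}\label{F}
F\equiv N\,\partial_bH=\int_{r_1}^{r_2}r^{n-2}dr-(H-h_2)\,\phi(r_2)-(h_1-H)\,\phi(r_1),\qquad \phi=\frac{r^{n-1}}{T'},
\end{equation}
where $T'$ is evaluated on the upper isobar. The last two terms oppose the first, so the sign is not obvious.

Rescale so that $r_1=1$ and $r_2=\rho>1$. If $b=c=0$, then $F>0$. Otherwise $F$ increases with $a_1$ at fixed $(\rho,b,c)$, so its infimum is reached at $a_1=h_1=b+c$. For $p=2$ and $p=2n$, set
\begin{equation}
\alpha_p=1+(p-1)\rho^{-p},\qquad A_p=\frac{(\langle r^{-p}\rangle-\rho^{-p})\rho^{n-1}}{\alpha_p},\qquad B_p=\frac{1-\langle r^{-p}\rangle}{p},\qquad F_p=\ell-A_p-B_p,
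\end{equation}
with $\ell=(\rho^{n-1}-1)/(n-1)$. At $a_1=b+c$ we have $T'(1)=2b+2nc$ and $T'(\rho)=b\alpha_2+c\alpha_{2n}$. Therefore
\begin{equation}
F=\ell-\omega A_2-(1-\omega)A_{2n}-\omega'B_2-(1-\omega')B_{2n},\qquad
\omega=\frac{b\alpha_2}{b\alpha_2+c\alpha_{2n}},\quad \omega'=\frac{2b}{2b+2nc}.
\end{equation}
For $r>1$, the function $(1-r^{-p})/p$ decreases with $p$. It follows that $B_2\geq B_{2n}$. It also follows that $\alpha_p/p=\rho^{-p}+(1-\rho^{-p})/p$ decreases with $p$, so $\omega\geq\omega'$. Thus
\begin{equation}\label{mix}
F\geq\omega F_2+(1-\omega)F_{2n},
\end{equation}
and it suffices to study the pure axion and pure charge cases.

For the first, $\alpha_2>2\rho^{-2}$ and $\langle r^{-2}\rangle(\rho^{n+1}-1)=(n+1)\ell$ give
\begin{equation}
A_2+B_2<\tfrac12\big[(n+1)\ell-(n-1)\ell\big]=\ell .
\end{equation}
So $F_2>0$ in every dimension. For the second, we insert
\begin{equation}
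\langle r^{-2n}\rangle=\frac{(n+1)(1-\rho^{1-n})}{(n-1)(\rho^{n+1}-1)}
\end{equation}
and clear denominators:
\begin{equation}
2n(n-1)\rho^{n-1}(\rho^{n+1}-1)(\rho^{2n}+2n-1)\,F_{2n}=\mathcal R_n(\rho),
\end{equation}
\begin{align}\label{poly}
\mathcal R_n={}&2n\rho^{5n-1}-(3n-1)\rho^{4n}-2n(n+2)\rho^{4n-2}+2n(4n+1)\rho^{3n-1}\nonumber\\
&-(6n^2-4n+2)\rho^{2n}-2n(3n-2)\rho^{2n-2}+4n(2n-1)\rho^{n-1}-(n+1)(2n-1).
\end{align}
Appendix \ref{app:poly} shows that $\mathcal R_n>0$ for all $\rho>1$ when $n\leq5$, and that $\mathcal R_n(2^{1/(n-1)})<0$ when $n\geq6$. In the latter case $F<0$ at $b=0$, $a_1=h_1$. By continuity, $F<0$ also for small $b>0$ and $a_1$ slightly above $h_1$. Any $a_4\in(h_1,a_1)$ then completes a cycle with positive temperatures. We have proved:

\begin{result}
In the first scheme, $\eta$ strictly increases with $\beta\geq0$ for every cycle and every charge when $4\leq D\leq7$. For each $D\geq8$, there is an open set of charged cycles on which it decreases. At $q=0$, it strictly increases in every dimension.
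\end{result}

\subsection{Comparison with the Carnot efficiency}

We stay in the first scheme, set $q=0$, and write $\eta_0=1-P_4/P_1$ and $\gamma=T_2/T_1$. At the value of $\beta$ under study, rescale $r$ and $T$ so that $r_1=a_1=1$. Call the rescaled value of $b$ simply $s$, so that $0\leq s<1$ and $T_1=1-s$. From $T_4=T_1-(a_1-a_4)r_1$ we get
\begin{equation}\label{dC}
\partial_b\ln\eta_C=\frac{\eta_0}{(1+s)\,[(\gamma-1)(1-s)+\eta_0]} .
\end{equation}
An integration by parts turns \eqref{F} into
\begin{equation}
F=\int_1^\rho\nu\,dr+\int_1^\rho(h-H)\,\phi'\,dr,\qquad \nu=r^{n-2}\,\frac{r^2-s}{r^2+s}.
\end{equation}
Both $h$ and $r^{-n}\phi'=(n-1)/(r^2+s)+2s/(r^2+s)^2$ are nonincreasing. By Chebyshev's integral inequality, the second integral is therefore nonnegative. Also, $N(1-H)=\int_1^\rho(r^2+s)\nu\,dr$. Writing $E_\nu$ for the mean with weight $\nu$, we obtain
\begin{equation}\label{deta}
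\partial_b\ln\eta\geq\frac1{1+s+E_\nu[r^2-1]},
\end{equation}
with equality at $s=0$. Comparing \eqref{dC} and \eqref{deta}, the ratio $\eta/\eta_C$ grows whenever
\begin{equation}\label{crit}
\eta_0\,E_\nu[r^2-1]<(1-s^2)(\gamma-1).
\end{equation}
At $s=0$, it falls if the opposite strict inequality holds.

Let $E_0$ be the mean with weight $t^{n-2}$ on $[1,\gamma]$, which is $E_\nu$ at $s=0$. Appendix \ref{app:moment} proves that
\begin{equation}\label{moment}
E_\nu[r^2-1]<(1-s^2)\,E_0[t^2-1]\qquad(0<s<1).
\end{equation}
So \eqref{crit} is hardest to satisfy at $\beta=0$, and we arrive at:

\begin{result}
In the first scheme at $q=0$, the ratio $\eta/\eta_C$ strictly increases over the whole allowed range of $\beta$ if and only if
\begin{equation}\label{threshold}
1-\frac{P_4}{P_1}\leq\eta_*\equiv\frac{\gamma-1}{E_0[t^2-1]}
=(\gamma-1)\left[\frac{(n-1)(\gamma^{n+1}-1)}{(n+1)(\gamma^{n-1}-1)}-1\right]^{-1}.
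\end{equation}
Otherwise, it decreases at small $\beta$.
\end{result}

The threshold is $3/(\gamma+2)$ in $D=4$ and $2/(\gamma+1)$ in $D=5$. It decreases to $1/(\gamma+1)$ as $D\to\infty$.

The cycle of \cite{FK} has $\eta_0=2/5$ and $1/(\gamma+1)=5/11$. For that cycle, $\eta/\eta_C$ therefore increases in \emph{every} dimension. The charge $q=0.1$ used there changes the five-dimensional equation of state on the upper isobar only by about one part in $10^9$. The opposite trend reported for $D=5$ comes from the volume in the appendix of \cite{FK}, $V=9T^3/(64P^3)+\cdots$, which is the expansion of $r^3/3$ instead of $r^4/4$.

\section{Holographic heat engine with a periodic axion source}\label{sec:lattice}

We now set $q=\beta=0$ and give one axion the boundary value
\begin{equation}
\psi_1\to\sqrt2\,\epsilon\cos(kx^1).
\end{equation}
Extensive quantities are proportional to the large volume $\mathcal V$, so $k$ is a continuous parameter. It is held fixed around the cycle, as $\beta$ was. As is usual for weak holographic lattices, we expand the backreacted solution in $\epsilon$ about the planar black hole, and we work to order $\epsilon^2$.

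The cycle again consists of two isobars and two adiabats. The volume is no longer a function of $S$ alone, so in the second scheme we specify $(T_2,T_4,S_2,S_4)$.

\subsection{The equation of state}

In this subsection $r$ is the bulk coordinate and $r_h$ is the horizon radius. At first order, $\psi_1=\sqrt2\,\epsilon\,\chi\cos(kx^1)$. In terms of $z=r_h/r$, the profile obeys
\begin{equation}\label{ode}
\mathcal L\chi\equiv-(z^{1-d}f_0\chi')'+\lambda z^{1-d}\chi=0,\qquad f_0=1-z^d,\qquad
\lambda=\frac{k^2L^2}{r_h^2}=\frac{d\,k^2}{4\pi a r_h^2}.
\end{equation}
We impose $\chi(0)=1$ and regularity at $z=1$, which gives $\chi'(1)=-\lambda\chi(1)/d$.

The background is a stationary point of the renormalized action \cite{dHSS}. The $O(\epsilon^2)$ change of the metric therefore does not contribute to the free energy at this order. The shift at fixed $(T,P)$ is $\epsilon^2G_2$, where
\begin{equation}\label{G2}
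G_2=\frac{\mathcal V}{32\pi}\int_{r_h}^\infty dr\left[\frac{r^{d+1}-r_h^d\,r}{L^2}(\partial_r\chi)^2+k^2r^{d-3}\chi^2\right]+\text{counterterms}.
\end{equation}
By the Legendre transform, this is also the shift of $M$ at fixed $(S,P)$. Finite counterterms add a function of $P$ alone, which drops out of the heat exchanged on an isobar.

We differentiate \eqref{G2} with respect to $r_h$. The variation of $\chi$ drops out by \eqref{ode}. Terms at a large cutoff radius vanish as it is removed, because $r_h$ first enters the fields at relative order $r^{-d}$, while the leading divergence is $r^{d-2}$. What remains is
\begin{equation}\label{J}
\frac{\partial G_2}{\partial r_h}=-\frac{\mathcal V\,r_h^{d-1}}{32\pi L^2}\,J(\lambda),\qquad
J(\lambda)=d\int_0^1z\,\chi'^2\,dz+\lambda\,\chi(1)^2 .
\end{equation}
We label the entropy by $S=\mathcal Vr_h^n/4$. Then $T=(\partial M/\partial S)_P$ becomes
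\begin{equation}\label{eos}
T=a\,r_h\big[1-\hat\epsilon\,J(\lambda)\big]+O(\epsilon^4),\qquad \hat\epsilon=\frac{\epsilon^2}{2nd}.
\end{equation}
As a check, $J=\lambda+O(\lambda^2)$ at long wavelengths. In that limit \eqref{eos} reproduces \eqref{thermo} with $n\beta^2=\epsilon^2k^2$.

\subsection{The response has a single maximum}

The efficiency will depend on the sign of $J'$, which we can find without solving \eqref{ode}. Let a dot denote $\partial_\lambda$. Differentiating \eqref{J} and integrating by parts, the horizon terms containing $\dot\chi(1)$ cancel:
\begin{equation}\label{J1}
J'=\chi(1)^2-2d\int_0^1(z\chi')'\,\dot\chi\,dz .
\end{equation}
The function $\chi(\mu^{1/d}z;\lambda\mu^{-2/d})$ solves \eqref{ode} with $f_0$ replaced by $1-\mu z^d$. Differentiating at $\mu=1$ shows that
\begin{equation}
v=\frac{z\chi'-2\lambda\dot\chi}{d}\qquad\text{obeys}\qquad \mathcal Lv=-(z\chi')' .
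\end{equation}
Here $v$ is regular at the horizon. It is $O(z^d)$ at the boundary, because the terms of $\chi$ below order $z^d$ depend only on $\lambda z^2$.

Let $\mathcal G$ be the inverse of $\mathcal L$ with these boundary conditions, and let $(X,Y)=\int_0^1XY\,dz$. Define
\begin{equation}
u=\frac{\chi}{\chi(1)},\qquad g=-zu',\qquad\sigma=g',
\end{equation}
so that $v=\chi(1)\,\mathcal G\sigma$. Eliminating $\dot\chi$ from \eqref{J1} in favor of $v$ gives the exact identity
\begin{equation}\label{key}
J'(\lambda)=\chi(1)^2\,\Phi(\lambda),\qquad \Phi(\lambda)=1-\frac{\lambda}{2d}-\frac{d^2}{\lambda}\,(\sigma,\mathcal G\sigma).
\end{equation}

The operator $\mathcal G$ is positive and $\sigma\neq0$. Hence $J'<0$ for all $\lambda\geq2d$, whereas $J'(0)=1$. Appendix \ref{app:unique} proves that $\Phi$ has exactly one zero, $\lambda_*=2d\,\theta_D$, and that
\begin{equation}\label{theta}
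\frac23<\theta_D<1,\qquad 1-\theta_D\leq\frac{96}{(D-3)(D+3)(D+5)} .
\end{equation}
Thus $J$ strictly increases on $(0,\lambda_*)$ and strictly decreases on $(\lambda_*,\infty)$, in every $D\geq4$.

\subsection{Engine efficiency and the critical wavelength}

Let $\lambda_H$ and $\lambda_C=(P_1/P_4)\lambda_H$ be the values of $\lambda$ on the upper and lower isobars at the same entropy. On the cycle, $\lambda$ is smallest at corner 2 and largest at corner 4. Integrating \eqref{eos} along the isobars, with the average \eqref{avg} taken over $r_h$, we find
\begin{equation}\label{etalat}
\eta=1-\frac{P_4}{P_1}\Big[1-\hat\epsilon\,\big\langle J(\lambda_C)-J(\lambda_H)\big\rangle\Big]+O(\epsilon^4).
\end{equation}
Write $\eta=\eta_0+\hat\epsilon\,(1-\eta_0)\,\delta+O(\epsilon^4)$, where $\eta_0$ is the value at $\epsilon=0$. Below, all corner values are taken at $\epsilon=0$.

In the first scheme, the pressures are fixed, and the $O(\epsilon^2)$ shifts of the entropies affect \eqref{etalat} only at higher order. So
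\begin{equation}\label{d1}
\delta_{\rm I}=\big\langle J(\lambda_C)-J(\lambda_H)\big\rangle .
\end{equation}
In the second scheme, \eqref{eos} multiplies $P_4/P_1$ by $1+\hat\epsilon[J(\lambda_4)-J(\lambda_2)]$. So
\begin{equation}\label{d2}
\delta_{\rm II}=-\big\langle J(\lambda_4)-J(\lambda_C)\big\rangle-\big\langle J(\lambda_H)-J(\lambda_2)\big\rangle .
\end{equation}

Each difference in \eqref{d1} and \eqref{d2} has its larger argument first. All of them are positive inside the integration range if $\lambda_4\leq\lambda_*$, and all are negative if $\lambda_2\geq\lambda_*$. These two conditions read $k\leq k_-$ and $k\geq k_+$, where
\begin{equation}\label{kpm}
k_-^2=2\pi(D-2)\,\theta_D\,\frac{T_4^2}{P_4},\qquad k_+^2=2\pi(D-2)\,\theta_D\,\frac{T_2^2}{P_1}.
\end{equation}

We next show that $\delta_{\rm I}$ vanishes only once. Put $\kappa=\ln k^2$ and $j(y)=J(e^y)$. Then
\begin{equation}
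\delta_{\rm I}(\kappa)=\int\mathcal W(y-\kappa)\,j'(y)\,dy .
\end{equation}
The kernel $\mathcal W$ is the convolution of two functions. One is the indicator of $[0,\ln(P_1/P_4)]$. The other is the density of $\ln(\lambda_H/k^2)$ under \eqref{avg}, which is an exponential restricted to an interval. Both are log-concave with compact support, and hence so is $\mathcal W$. We can therefore use the classical argument behind strong unimodality \cite{Ibragimov}.

Suppose $\delta_{\rm I}(\kappa_0)=0$. Then $y_*=\ln\lambda_*$ lies in the interior of the support of $\mathcal W(\cdot-\kappa_0)$. For $\kappa>\kappa_0$, log-concavity makes $\mathcal W(y-\kappa)/\mathcal W(y-\kappa_0)$ nondecreasing in $y$. Call its value at $y_*$ $C$. We have
\begin{equation}
\delta_{\rm I}(\kappa)=\int\big[\mathcal W(y-\kappa)-C\,\mathcal W(y-\kappa_0)\big]\,j'(y)\,dy<0 .
\end{equation}
Indeed, the bracket is nonpositive for $y<y_*$, where $j'>0$, and nonnegative for $y>y_*$, where $j'<0$. It is strictly positive near the right end of the support of $\mathcal W(\cdot-\kappa)$. Thus $\delta_{\rm I}$ is negative beyond any zero, and the zero is unique. Altogether:

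\begin{result}
For every $D\geq4$ and every cycle of the neutral black hole, the following holds at order $\epsilon^2$.

(i) In the first scheme, there is a unique $k_c$, with $k_-<k_c<k_+$, such that the periodic source raises $\eta$ for $0<k<k_c$ and lowers it for $k>k_c$.

(ii) In the second scheme, the source lowers $\eta$ and $\eta/\eta_C$ for $0<k\leq k_-$, and raises both for $k\geq k_+$.
\end{result}

For example, the first-scheme cycle of \cite{FK} at zero charge has $T_2=60$, $P_1=5$, $T_4=30$ and $P_4=3$. In $D=4$, equations \eqref{theta} and \eqref{kpm} give $50<k_c<96$.

Different Fourier modes and different axions contribute additively to \eqref{G2}, with positive weights. The signs found for $k\leq k_-$ therefore hold for any weak periodic profile whose nonzero wavenumbers all lie below $k_-$. Likewise, those for $k\geq k_+$ hold for any such profile whose nonzero wavenumbers all lie above $k_+$.

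\section{Conclusion and discussion}\label{sec:conclusion}

We have determined the sign of the effect of momentum relaxation on the holographic heat engine of Einstein-Maxwell-Axions theory. For linear axions, the decrease of $\eta$ in the second scheme is universal. The increase in the first scheme is universal up to $D=7$, and can fail for charged black holes from $D=8$ on. At zero charge, the behavior of $\eta/\eta_C$ is governed by the threshold \eqref{threshold}. These statements involve no large temperature expansion.

Neither trend is a property of momentum relaxation as such, since a periodic source of short wavelength reverses both. The mechanism can be seen in the specific heat. Equation \eqref{eos} gives
\begin{equation}
\frac{C_P}{S}=(D-2)\big[1-2\hat\epsilon\,\lambda J'(\lambda)\big]+O(\epsilon^4).
\end{equation}
Long wavelengths push this ratio below its conformal value $D-2$, as linear axions do. Short wavelengths push it above. The change occurs when the boundary wavenumber $k/L$ equals $4\pi T\sqrt{2\theta_D/(D-1)}$.

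Our results for periodic sources are limited to leading order in the amplitude and to zero charge. In the second scheme, we have not shown that the sign changes only once between $k_-$ and $k_+$. It would be interesting to follow $k_c$ to finite amplitude and finite charge.

\appendix
\section{The sign of $\mathcal R_n$}\label{app:poly}

Take $\rho>1$, and write $t=\rho-1$, $\xi=\rho^2$ and $w=\xi-1$. Expanding the right-hand sides verifies the following forms of \eqref{poly}:
\begin{align}
\mathcal R_2={}&t^3\,(4\rho^6+7\rho^5+9\rho^4-6\rho^3-2\rho^2+3\rho+9),\\
\mathcal R_3={}&w^3\,(6\xi^4+10\xi^3-18\xi^2+20),\\
\mathcal R_4={}&t^3\big[480+880t+t^2\,(8\rho^{14}+40\rho^{13}+120\rho^{12}+269\rho^{11}+505\rho^{10}+795\rho^9+1055\rho^8\nonumber\\
&\quad+1150\rho^7+1030\rho^6+730\rho^5+370\rho^4+73\rho^3-35\rho^2+95\rho+435)\big],\\
\mathcal R_5={}&w^3\big[150-250w-150w^2+w^3\,(10\xi^6+60\xi^5+196\xi^4+406\xi^3+546\xi^2+476\xi+196)\big].
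\end{align}
All four are positive:
\begin{itemize}
\item For $\mathcal R_2$, use $9\rho^4>6\rho^3+2\rho^2$.
\item For $\mathcal R_3$, the last factor exceeds $16\xi^3-18\xi^2+20\geq18$.
\item For $\mathcal R_4$, use $73\rho^3>35\rho^2$.
\item For $\mathcal R_5$, the square bracket is at least $150-250w-150w^2+1890w^3$. On $w\geq0$, this cubic has its minimum at $w=5/21$, where it exceeds $100$.
\end{itemize}

For $n\geq6$, put $e=n-1\geq5$ and $\rho^{e}=2$, so that $\xi=4^{1/e}$. Then
\begin{equation}
\mathcal R_n=16(e+2)\,\xi^2+8(e^2-2e-4)\,\xi-(10e^2+13e+2).
\end{equation}
Since $4^{1/5}<1.32$, convexity of the exponential gives $\xi\leq1+1.6/e$. The coefficients of $\xi$ and $\xi^2$ are positive, so
\begin{equation}
\mathcal R_n\leq-2e^2-0.2\,e+23.6+\frac{92.16}{e}+\frac{81.92}{e^2}.
\end{equation}
The right-hand side decreases with $e$ and is below $-5$ at $e=5$.

\section{Proof of the inequality \eqref{moment}}\label{app:moment}

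Let $\Delta=\rho-1$ and $X=\gamma-1$. From $T=r-s/r$ we have $(1-s)X=\Delta(1+s/\rho)$, so $\Delta<(1-s)X$.

Set $r=1+\Delta\tau$ with $0\leq\tau\leq1$. Let $E$ be the mean with weight $(1+\Delta\tau)^{n-2}$, and let $\mu_i=E[\tau^i]$. Define $\mu_i'$ in the same way with $\Delta$ replaced by $X$. The weight is nondecreasing, so $\mu_1\geq1/2$. The ratio $(1+X\tau)/(1+\Delta\tau)$ is increasing, so $\mu_i\leq\mu_i'$.

The remaining factor in $\nu$ can be written as
\begin{equation}
\frac{r^2-s}{r^2+s}=\frac{1+\vartheta(\tau)}{1+s},\qquad|\vartheta|\leq s .
\end{equation}
This gives at once $E_\nu[\tau^2]\leq\mu_2(1+s)/(1-s)$.

We also claim that $E_\nu[\tau]\leq\tau_0\equiv(1+s)\mu_1$. This is trivial if $\tau_0\geq1$. Otherwise $|\tau-\tau_0|\leq(1-\tau)\tau_0+\tau(1-\tau_0)$, so
\begin{equation}
E|\tau-\tau_0|\leq\mu_1+\tau_0(1-2\mu_1)\leq\mu_1 .
\end{equation}
Hence $E[(\tau-\tau_0)(1+\vartheta)]\leq-s\mu_1+s\mu_1=0$, which is the claim. Combining the two bounds,
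\begin{equation}
E_\nu[r^2-1]=2\Delta E_\nu[\tau]+\Delta^2E_\nu[\tau^2]<(1-s^2)(2X\mu_1'+X^2\mu_2')=(1-s^2)E_0[t^2-1].
\end{equation}

\section{Uniqueness and location of the zero of $\Phi$}\label{app:unique}

By \eqref{key}, all zeros lie in $0<\lambda<2d$, and we restrict to this range. Recall that $d\geq3$.

\subsection{Properties of the Green operator}

The kernel of $\mathcal G$ is positive, since it is built from the positive solutions of \eqref{ode} that satisfy the condition at each end. Its quadratic form is
\begin{equation}
(X,\mathcal GX)=\sup_{Y(0)=0}\Big[2(X,Y)-\int_0^1z^{1-d}\big(f_0Y'^2+\lambda Y^2\big)dz\Big].
\end{equation}
Replacing $Y$ by $Y/\lambda$ shows that the form $\lambda\mathcal G$ increases with $\lambda$. Dropping the term $\lambda Y^2$ gives
\begin{equation}\label{G0}
(X,\mathcal GX)\leq\int_0^1\Big(\int_z^1X\,dt\Big)^2\frac{z^{d-1}}{f_0}\,dz .
\end{equation}

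\subsection{Bounds on the source}

Equation \eqref{ode} is equivalent to
\begin{equation}
u=1+\int_z^1g\,\frac{dt}t,\qquad g=\frac{\lambda z^d}{f_0}\int_z^1t^{1-d}u\,dt .
\end{equation}
Iteration expresses $u$ and $g$ as convergent power series in $\lambda$ with nonnegative coefficients. In particular $g(1)=\lambda/d$, $g\geq\lambda g_1$ and $\dot g\geq g_1$, where
\begin{equation}\label{g1}
g_1=\frac{z^d}{f_0}\int_z^1t^{1-d}dt=\frac{z^2(1-z^{d-2})}{(d-2)(1-z^d)}\geq\frac{z^2}d .
\end{equation}

In differential form, the equation for $g$ is
\begin{equation}\label{geq}
d\,g-zf_0\,\sigma=\lambda z^2u .
\end{equation}
Differentiating once more gives $(z^{1-d}f_0^2\sigma)'=-\lambda z^{1-d}f_0\,\zeta$, with $\zeta=2u-g$. Therefore
\begin{equation}\label{K}
z\sigma=\lambda K[\zeta],\qquad K[X](z)\equiv\frac{z^d}{f_0(z)^2}\int_z^1t^{1-d}f_0(t)X(t)\,dt .
\end{equation}
The operator $K$ preserves positivity, and $K[1]\leq g_1$ because $f_0$ decreases. Since $\zeta'=-2g/z-\sigma$, we have
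\begin{equation}\label{volterra}
\zeta=2-\frac\lambda d+\int_z^1\big(2g+\lambda K[\zeta]\big)\frac{dt}t .
\end{equation}
This is a Volterra equation with nonnegative kernel and source. Its iteration converges, because $K[1]/z$ is bounded. Hence $\zeta\geq0$ and $\sigma\geq0$.

Differentiating \eqref{volterra} in $\lambda$, we find that $Z=\dot\zeta+1/d$ obeys
\begin{equation}
Z=\int_z^1\Big(2\dot g-\frac\lambda dK[1]+K[\zeta]+\lambda K[Z]\Big)\frac{dt}t .
\end{equation}
The source is again nonnegative, since $2\dot g\geq2g_1\geq(\lambda/d)K[1]$. So $\dot\zeta\geq-1/d$. For $\hat\sigma=\sigma/\lambda=K[\zeta]/z$, this means
\begin{equation}\label{sig}
\hat\sigma\geq0,\qquad\partial_\lambda\hat\sigma\geq-\alpha,\qquad\alpha\equiv\frac{K[1]}{d\,z}.
\end{equation}

At first order in $\lambda$, \eqref{K} reads $zg_1'=2K[1]$. Together with \eqref{g1}, this gives
\begin{equation}
0\leq\int_z^1\alpha\,dt=\frac{g_1(1)-g_1(z)}{2d}\leq\frac{1-z^2}{2d^2}.
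\end{equation}
Using \eqref{G0} and $1-z^2\leq f_0$, we get
\begin{equation}\label{alpha}
(\alpha,\mathcal G\alpha)\leq\frac1{4d^4}\int_0^1(1-z^2)z^{d-1}dz=\frac1{2d^5(d+2)} .
\end{equation}

\subsection{Uniqueness}

Write $\Phi=1-\lambda/(2d)-d^2(\hat\sigma,\lambda\mathcal G\hat\sigma)$. The form $\lambda\mathcal G$ increases with $\lambda$, and $\mathcal G\hat\sigma\geq0$. So \eqref{sig} implies
\begin{equation}
\Phi'\leq-\frac1{2d}+2d^2\,(\alpha,\lambda\mathcal G\hat\sigma).
\end{equation}
At a zero of $\Phi$, we have $(\hat\sigma,\lambda\mathcal G\hat\sigma)=(2d-\lambda)/(2d^3)$. The Cauchy--Schwarz inequality and \eqref{alpha} then give
\begin{equation}
(\alpha,\lambda\mathcal G\hat\sigma)^2\leq\frac{\lambda(2d-\lambda)}{4d^8(d+2)}\leq\frac1{4d^6(d+2)} .
\end{equation}
Consequently, at every zero,
\begin{equation}
\Phi'\leq-\frac1{2d}+\frac1{d\sqrt{d+2}}<0 .
\end{equation}
Since $\Phi(0)=1$ and $\Phi(2d)<0$, there is exactly one zero.

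\subsection{Location}

Let $\theta=\lambda/(2d)$ and $Y=1-z^2$. From \eqref{g1} we have $g\geq2\theta z^2$, so $u\geq1+\theta Y$. Then \eqref{geq} and $\sigma\geq0$ give $g\geq2\theta z^2(1+\theta Y)$. Hence
\begin{equation}
0\leq\int_z^1\sigma\,dt=2\theta-g\leq2\theta\,Y(1-\theta+\theta Y).
\end{equation}
We insert this in \eqref{G0}, and use $Y\leq f_0$ and $(1-\theta+\theta Y)^2\leq1-\theta+\theta Y^2$. The result is
\begin{equation}
\frac{d^2}\lambda(\sigma,\mathcal G\sigma)\leq\theta(1-\theta)m_1+\theta^2m_3,\qquad
m_1=\frac4{d+2},\quad m_3=\frac{96}{(d+2)(d+4)(d+6)},
\end{equation}
where $m_i=2d\int_0^1Y^iz^{d-1}dz$. At the zero of $\Phi$, therefore,
\begin{equation}
(1-\theta)(1-\theta m_1)\leq\theta^2m_3 .
\end{equation}
If $\theta\leq2/3$, the left side is at least $7/45=147/945$, while the right side is at most $128/945$. So $\theta_D>2/3$. The same inequality gives $1-\theta_D\leq m_3/(1-m_1)$, which completes the proof of \eqref{theta}.

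\end{document}
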